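\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Conv}{Conv}

\title[One-sided horocycles]{Short proofs of density and equidistribution for one-sided horocycles of a geometrically finite hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schapira determined which one-sided horocycles of a geometrically finite hyperbolic surface are dense, and showed that the dense ones are equidistributed. We give short proofs of both theorems. Density is read off from the position of the lifts of one closed geodesic. Equidistribution follows from the Burger--Roblin classification of invariant measures and the divergence of the harmonic series, with no estimate on Patterson--Sullivan measures.
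\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Hedlund \cite{Hedlund}, a half-orbit $(h^su)_{s\ge0}$ of the horocyclic flow of a hyperbolic surface of finite area is either periodic or dense.

Suppose that the surface $S$ is only \emph{geometrically finite}, meaning that its fundamental group $\Gamma$ is finitely generated. Call a subset of $T^1S$ \emph{dense in $\Omega$} when its closure contains the nonwandering set $\Omega$ of the geodesic flow. A full horocycle which is nonwandering and not periodic is dense in this sense \cite{Eberlein,Dalbo}, but one of its halves may escape through a funnel. Answering a question of Sarig, Schapira \cite{S} found exactly when this happens. Let $\Lambda\subset S^1$ be the limit set of $\Gamma$, and let $u^-$ be the negative endpoint of the geodesic defined by a lift of $u$. As in \cite{S}, the group $\Gamma$ is always nonelementary and $S^1$ is oriented counterclockwise.

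\begin{thm}[Schapira]\label{density}
Let $S$ be a geometrically finite hyperbolic surface, and let $u\in T^1S$ have an unstable horocycle $(h^su)_{s\in\R}$ dense in $\Omega$. The half-horocycle $(h^su)_{s\ge0}$ is dense in $\Omega$ if and only if no component of $S^1\setminus\Lambda$ has $u^-$ as its first endpoint.
\end{thm}

The proof in \cite{S} follows Coud\`ene \cite{C}. It first treats the half-horocycles of vectors on closed geodesics, using the nonarithmeticity of the length spectrum and a gluing of orbits. A second gluing then places such a vector in the closure of $(h^su)_{s\ge0}$. Burniol Clotet \cite{BC} extended the theorem to nonpositive curvature by related methods.

We also look for a vector on a closed geodesic, but we find it as a limit of $h^{s_n}u$ with $s_n\to+\infty$. Its \emph{whole} horocycle then lies in the closure of the half-orbit, and a classical argument of a few lines concludes. The times $s_n$ are simply endpoints of lifts of a fixed closed geodesic. No gluing is needed, nor any information on the length spectrum. The closest earlier argument is in \cite{S13}, where a closed geodesic is pushed deep into one half of a horoball in order to verify the density criterion of \cite{S}.

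\medskip

The second theorem concerns the distribution of the orbits. Nonperiodic half-orbits equidistribute towards the Liouville measure on compact surfaces (Furstenberg \cite{F}) and on surfaces of finite area (Dani and Smillie \cite{DS}). On a geometrically finite surface its role is played by the \emph{Burger--Roblin measure} $m$, the unique ergodic invariant Radon measure whose support is the nonwandering set of the horocyclic flow \cite{Burger,Roblin}. Since $m$ is infinite in general, one studies ratios. Symmetric segments were treated in \cite{Burger,S05}, and one-sided segments in \cite{S}.

\begin{thm}[Schapira]\label{equidistribution}
Let $S$ be a geometrically finite hyperbolic surface, and suppose that $(h^su)_{s\ge0}$ is dense in $\Omega$. If $f_1,f_2:T^1S\to\R$ are continuous with compact support and $\int f_2\,dm>0$, then
$$
\lim_{T\to+\infty}\frac{\int_0^T f_1(h^su)\,ds}{\int_0^T f_2(h^su)\,ds}=\frac{\int f_1\,dm}{\int f_2\,dm}\,.
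$$
\end{thm}

Like \cite{S}, we take the classification of invariant measures as given. The problem is then to keep the orbit from concentrating near periodic horocycles. In \cite{S} this is done for auxiliary averages, weighted by the Patterson--Sullivan measure, by means of a shadow lemma for half-shadows and a nondivergence theorem adapted from \cite{S04}. These averages are shown to converge to the Bowen--Margulis measure, and the result is transferred to Birkhoff integrals as in \cite{S05}.

We work with the Birkhoff integrals throughout. Before coming close to a periodic horocycle, the orbit must cross a chain of horoballs, and the times it spends near their boundaries add up like a harmonic series. Comparing a visit near a periodic orbit with the stretch of orbit leading to it is an idea from finite volume \cite{DS,DM}. The harmonic series is the one behind Beardon's bound $\delta>1/2$ for the critical exponent of a nonelementary group with a cusp \cite{Beardon}. Our method does not give the equidistribution of the weighted averages, nor the finer asymptotics of \cite{MS,Edwards}.

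Section \ref{prelim} fixes the notation. Theorems \ref{density} and \ref{equidistribution} are proved in sections \ref{sec-density} and \ref{sec-equi}. Section \ref{variable} comments on variable curvature.

\section{Preliminaries}\label{prelim}

\subsection*{Hyperbolic geometry}

We write $S=\Gamma\backslash\D$, where $\D$ is the hyperbolic disc and $\Gamma\subset PSL(2,\R)$ is discrete, torsion free and nonelementary. The classical facts recalled here can be found in \cite{DalboBook}. The surface carries closed geodesics. The limit set $\Lambda$ is uncountable, and is contained in every nonempty closed $\Gamma$-invariant subset of $S^1$. Let $\Conv\Lambda\subset\D$ be its closed convex hull.

Since $S$ is geometrically finite, the convex core $\Gamma\backslash\Conv\Lambda$ is the disjoint union of a compact set $C_0$ and finitely many cusps. After shrinking the cusps, we may assume that each of them is isometric to
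$$
\{\Im w>1\}/(w\mapsto w+\ell)
$$
with the same $\ell\le1$. Their lifts form a $\Gamma$-invariant family $\cH$ of pairwise disjoint open horoballs, one for each parabolic point. The preimage of $C_0$ is $\widetilde C_0=\Conv\Lambda\setminus\bigcup_{H\in\cH}H$. It contains the boundaries of these horoballs.

\subsection*{Geodesic and horocycle flows}

On $T^1S=\Gamma\backslash PSL(2,\R)$, the geodesic flow $g^t$ and the unstable horocyclic flow $h^s$ are the right multiplications by
$$
\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0\\s&1\end{pmatrix},
\qquad\text{so that}\quad g^t\circ h^s=h^{se^t}\circ g^t .
$$
We denote by $\tilde v\in T^1\D$ a lift of $v\in T^1S$, and by $v^\pm$ the endpoints of its geodesic. The nonwandering sets of the two flows are the closed sets
$$
\Omega=\{v:\ v^-,v^+\in\Lambda\}\quad\text{and}\quad\cE=\{v:\ v^-\in\Lambda\}.
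$$
A vector $v$ is $h$-periodic if and only if $v^-$ is parabolic.

\subsection*{The chart of a vector}

The \emph{chart of $\tilde v$} (or, loosely, of $v$) is the orientation reversing isometry from $\D$ to the upper half-plane $\HH$ which sends $\tilde v$ to the downward unit vector at $i$. For the identity of $PSL(2,\R)$, seen as the upward vector at $i$, it is $z\mapsto1/\bar z$. In this chart,
$$
v^-=\infty,\quad\text{and $h^s\tilde v$ is the downward unit vector at $s+i$.}
$$
The counterclockwise direction of $S^1$ becomes the decreasing direction of $\R$. Hence a limit point $v^-$ is the first endpoint of a component of $S^1\setminus\Lambda$ exactly when $\Lambda\cap\R$ is bounded above.

\begin{lem}\label{slide}
Suppose that $v^-$ is a nonparabolic limit point, and work in the chart of $v$. For all $x\in\Lambda\cap\R$ and $y>0$, there is $x'\ge x$ with $x'+iy\in\widetilde C_0$.
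\end{lem}

\begin{proof}
The point $x+iy$ is on the geodesic from $\infty$ to $x$, hence in $\Conv\Lambda$. If it is not in $\widetilde C_0$, it lies in some $H\in\cH$. As $\infty$ is not parabolic, $H$ is a Euclidean disc. Move horizontally to the right until $\partial H$ is reached.
\end{proof}

\section{Density of positive half-horocycles}\label{sec-density}

\subsection*{Geometry of funnels}

Consider the following condition on a vector $u$:
\begin{equation}\tag{R}\label{R}
\text{$u^-$ is not parabolic, and $\Lambda\cap\R$ is unbounded above in the chart of $u$.}
\end{equation}
Equivalently, $u^-$ is a nonparabolic limit point and is not the first endpoint of a component of $S^1\setminus\Lambda$.

\begin{lem}\label{necessary}
If $(h^su)_{s\ge0}$ is dense in $\Omega$, then \eqref{R} holds. If $(h^su)_{s\in\R}$ is dense in $\Omega$, then $u^-$ is a nonparabolic limit point.
\end{lem}

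\begin{proof}
The horocycle of $u$ cannot contain $\Omega$, because $\Gamma u^-$ is countable and $\Lambda$ is not. So a subset of this horocycle which is dense in $\Omega$ is not closed in $T^1S$.

If $u^-$ is parabolic, the orbit and the half-orbit are compact. If $\Lambda\cap\R$ is bounded above, the distance from $s+i$ to $\Conv\Lambda$ tends to infinity as $s\to+\infty$. Then $h^su$ leaves every compact set, and $(h^su)_{s\ge0}$ is closed. If $u^-\notin\Lambda$, then $\Lambda$ is bounded on both sides, and both half-orbits are closed.
\end{proof}

\subsection*{Proof of theorem \ref{density}}

We need two statements.

\begin{prop}\label{accumulate}
If $u$ satisfies \eqref{R}, there are times $s_n\to+\infty$ such that $h^{s_n}u$ converges to a vector tangent to a closed geodesic.
\end{prop}

\begin{lem}\label{hedlund}
Suppose that the full horocycle of some $u\in\cE$ is dense in $\Omega$. Then so is the full horocycle of every vector $p$ tangent to a closed geodesic.
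\end{lem}

Let $u$ be as in theorem \ref{density}. By lemma \ref{necessary}, $u^-$ is a nonparabolic limit point, and \eqref{R} is necessary for the density of $(h^su)_{s\ge0}$. Conversely, assume \eqref{R}, and let $p=\lim h^{s_n}u$ be given by proposition \ref{accumulate}. For \emph{every} $s\in\R$, the vector $h^sp=\lim h^{s_n+s}u$ is in the closure of the positive half-orbit. By lemma \ref{hedlund}, this closure contains $\Omega$. This gives the theorem, and it remains to prove the two statements.

\begin{proof}[Proof of proposition \ref{accumulate}]
Fix a closed geodesic $c$, and let $D$ be such that $C_0$ lies within distance $D$ of $c$. Work in the chart of $u$. By \eqref{R} and lemma \ref{slide}, there are points $z_n=x_n+in\in\widetilde C_0$ with $x_n\ge n^2$. Some lift $c_n$ of $c$ contains a point $z_n'$ within distance $D$ of $z_n$, and
$$
\Re z_n'\ge n^2-ne^{D},\qquad \Im z_n'\ge ne^{-D}.
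$$
The geodesic $c_n$ is a half-circle with endpoints $r_n<s_n$, or the vertical line above a point $s_n$, in which case we put $r_n=-\infty$. In both cases
$$
s_n\ge\Re z'_n\longrightarrow+\infty,\qquad s_n-r_n\ge2\Im z'_n\longrightarrow+\infty .
$$
Apply the isometry $z\mapsto z-s_n$. It sends $h^{s_n}\tilde u$ to the downward vector at $i$. It sends $c_n$ to the geodesic from $r_n-s_n$ to $0$, which converges to the imaginary axis. Hence the distance from $h^{s_n}u$ to the compact set of unit vectors tangent to $c$ tends to $0$. Now take a convergent subsequence.
\end{proof}

\begin{proof}[Proof of lemma \ref{hedlund}]
This is a classical argument, in the style of \cite{Hedlund}. Let $F$ be the closure of $(h^sp)_{s\in\R}$, and let $\tau>0$ satisfy $g^\tau p=p$. Then $g^\tau F=F$, so
$$
F'=\bigcup_{t\in\R}g^tF=\bigcup_{0\le t\le\tau}g^tF
$$
is closed. It is also invariant under both flows. The two flows together act transitively on each fibre of the map $\tilde v\mapsto v^-$. Therefore $F'$ consists of the vectors whose negative endpoint is in some nonempty closed $\Gamma$-invariant subset of $S^1$. This subset contains $\Lambda$, so $u\in g^tF$ for some $t$. Being closed and $h$-invariant, $g^tF$ contains $\Omega$. Thus $F\supset g^{-t}\Omega=\Omega$.
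\end{proof}

\subsection*{Geometrically infinite surfaces}

Geometric finiteness was used in the last two proofs only to produce the points $z_n$. On any nonelementary surface, the proof of proposition \ref{accumulate} works as soon as some $\Gamma$-orbit contains points $x_n+iy_n$ with $y_n\to\infty$ and $x_n/y_n\to+\infty$. This is what \cite{S} calls a \emph{right horocyclic} vector $u$. The full horocycle of such a vector is dense in $\Omega$ by \cite{Dalbo}. We therefore also recover the result of \cite{S} that its positive half is dense.

\section{Proof of Theorem \ref{equidistribution}}\label{sec-equi}

\subsection*{Measures}

We use the following published classification. It is due to Dani \cite{Dani} in finite area, to Burger \cite{Burger} for convex-cocompact surfaces with $\delta>1/2$, and to Roblin \cite{Roblin} in general. See \cite{S05} for this formulation, in the language of transverse measures, and \cite{S16} for a short proof.

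\begin{thm}[Burger, Roblin]\label{classification}
Let $S$ be a nonelementary geometrically finite hyperbolic surface. Every $h$-invariant Radon measure supported in $\cE$ which gives measure zero to the set of $h$-periodic vectors is a constant multiple of $m$.
\end{thm}

\subsection*{Outline of the proof}

Fix a continuous function $\varphi:T^1S\to[0,1]$ with compact support, equal to $1$ on all vectors based in $C_0$ or in the \emph{collar} $\{1<\Im w\le4\}$ of a cusp. Let $(h^su)_{s\ge0}$ be dense in $\Omega$, so that $u$ satisfies \eqref{R} by lemma \ref{necessary}. Put
$$
N(T)=\int_0^T\varphi(h^su)\,ds,\qquad \mu_T(f)=\frac1{N(T)}\int_0^Tf(h^su)\,ds .
$$
By lemma \ref{slide} with $y=1$, the uniformly continuous function $s\mapsto\varphi(h^su)$ takes the value $1$ at arbitrarily large times. Hence $N(T)\to\infty$, and the measures $\mu_T$ are defined for large $T$.

We shall show that the $\mu_T$ are locally bounded, and that theorem \ref{classification} applies to their limits. Both points rest on one estimate.

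\begin{thm}\label{avoid}
For all $L,\varepsilon>0$, there is an open set $V\subset T^1S$, containing all $h$-periodic vectors of period less than $L$, such that $\limsup_{T\to\infty}\mu_T(V)\le\varepsilon$.
\end{thm}

\subsection*{Proof of theorem \ref{avoid}}

If $S$ has no cusp, take $V=\emptyset$. Otherwise, work in the chart of $u$. As $\infty$ is not parabolic, each $H\in\cH$ is a Euclidean disc
$$
H=\{z:\ |z-\xi|^2<\rho^2\Im z\},
$$
of diameter $\rho^2$ and tangent to $\R$ at $\xi$. We call $\rho=\rho_H$ its \emph{size} and $\xi=\xi_H$ its \emph{foot}. As for Ford circles, the disjointness of two discs of $\cH$ gives, by Pythagoras' theorem,
\begin{equation}\label{ford}
|\xi_H-\xi_{H'}|\ge\rho_H\,\rho_{H'}\qquad(H\ne H').
\end{equation}
The \emph{cusp coordinate} of $H$ is
\begin{equation}\label{coordinate}
w=\frac{\rho^2}{\xi-z},\qquad\text{with}\quad\Im w=\frac{\rho^2\Im z}{|z-\xi|^2}.
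\end{equation}
In this coordinate, $H$ is $\{\Im w>1\}$ and $\cH$ is invariant under $w\mapsto w+\ell$. The other members of $\cH$ become discs of size at most $1$. There are such members because $\Gamma$ is nonelementary, and their sizes depend only on the cusp below $H$. Since there are finitely many cusps, we can fix $\kappa\in(0,1]$ such that, in the cusp coordinate of any $H$, some disc of $\cH$ has size at least $\kappa$.

The \emph{chord} of $H$ is the interval $\{s\in\R:\ s+i\in H\}$. It is contained in $(\xi-\rho,\xi+\rho)$, and distinct horoballs have disjoint chords.

\begin{lem}\label{collar}
If $H\in\cH$ has size $\rho\ge2$, the integral of $\varphi(h^su)$ over its chord is at least $\rho$.
\end{lem}

\begin{proof}
By \eqref{coordinate}, the point $s+i$ is in the collar $\{1<\Im w\le 4\}$ when $\rho^2/4-1\le(s-\xi)^2<\rho^2-1$. By concavity of the square root, this set of times has measure
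\[
2\Bigl(\sqrt{\rho^2-1}-\sqrt{\rho^2/4-1}\Bigr)\ge2(\rho-\rho/2)=\rho .\qedhere
\]
\end{proof}

The next lemma is the main point.

\begin{lem}\label{harmonic}
Let $A\ge1/\kappa$ and $R>8A$. If $H\in\cH$ has foot $\xi$ and size $\rho>2R$, then
$$
\int_{\xi-R\rho}^{\xi-A\rho}\varphi(h^su)\,ds\ \ge\ \kappa\,\rho\,\log\frac{R}{8A}\,.
$$
\end{lem}

\begin{proof}
In the cusp coordinate of $H$, the family $\cH$ contains discs $H_x$ of a common size $\rho'\in[\kappa,1]$, whose feet $x$ run through a coset of $\ell\Z$. Substituting \eqref{coordinate} in $|w-x|^2<\rho'^2\Im w$ shows that, in the chart of $u$ and for $x>0$,
$$
H_x\ \text{ has foot }\ \xi-\frac{\rho^2}{x}\ \text{ and size }\ \frac{\rho'\rho}{x}\,.
$$
Keep those $x$ which lie between $a=2\rho/R$ and $b=\rho/(2A)$. For them, the size of $H_x$ is at least $2A\kappa\ge2$. It is also at most $\rho/x\le\rho^2/(2x)$, so the chord of $H_x$ is contained in
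$$
\Bigl[\xi-\frac{3\rho^2}{2x},\ \xi-\frac{\rho^2}{2x}\Bigr]\subset[\xi-R\rho,\ \xi-A\rho].
$$
These chords are disjoint, and the numbers $x$ are spaced by $\ell\le1<a$. By lemma \ref{collar}, the integral is therefore at least
\[
\sum_{a\le x\le b}\frac{\kappa\rho}{x}\ \ge\ \kappa\rho\int_{a+\ell}^{b}\frac{dt}{t}\ \ge\ \kappa\rho\log\frac b{2a}\ =\ \kappa\rho\log\frac R{8A}\,.\qedhere
\]
\end{proof}

Given $L$ and $\varepsilon$, choose $A\ge1/\kappa$ with $\ell A^2\ge L$. Then choose $R>8A$ so large that
\begin{equation}\label{choice}
2A\le\varepsilon\,\kappa\log\frac R{8A}\,.
\end{equation}

\emph{The set $V$.} Any horoball of $\HH$ can be written $\{|\alpha z-\beta|^2<\Im z\}$, with $(\alpha,\beta)\in\R^2\setminus\{0\}$ unique up to sign. The group $PSL(2,\R)$ acts linearly on these pairs. So the pair which represents a given horoball in the chart of $\tilde v$ depends continuously on $\tilde v$. Consider the vectors $\tilde v$ in whose chart some member of $\cH$ satisfies
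$$
|\alpha|<\frac1{2R}\quad\text{and}\quad|\beta|<A .
$$
They form a $\Gamma$-invariant open set. Let $V$ be its image in $T^1S$.

If $v$ is $h$-periodic, the member of $\cH$ centered at $v^-$ reads $\{\Im z>\beta^2\}$ in the chart of $v$, with $\alpha=0$. Its stabilizer is generated by $z\mapsto z+\ell\beta^2$, so $v$ has period $\ell\beta^2$. Hence $V$ contains all $h$-periodic vectors of period less than $L$.

\emph{The time spent in $V$.} The chart of $h^s\tilde u$ is that of $\tilde u$ followed by $z\mapsto z-s$. In it, $H$ is represented by $(\alpha,\beta)=(1/\rho_H,\,(\xi_H-s)/\rho_H)$. Call $H$ \emph{large} if $\rho_H>2R$. Then $h^su\in V$ if and only if $s$ belongs to
$$
I_H=(\xi_H-A\rho_H,\ \xi_H+A\rho_H)
$$
for some large $H$. Let $J_H=[\xi_H-R\rho_H,\ \xi_H-A\rho_H]$ be the interval just before $I_H$. By lemma \ref{harmonic} and \eqref{choice},
\begin{equation}\label{compare}
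|I_H|=2A\rho_H\le\varepsilon\int_{J_H}\varphi(h^su)\,ds .
\end{equation}
Both intervals lie in $W_H=[\xi_H-R\rho_H,\ \xi_H+R\rho_H]$. For large $H$ the $W_H$ are pairwise disjoint, since \eqref{ford} gives
$$
|\xi_H-\xi_{H'}|>2R\max(\rho_H,\rho_{H'})\ge R(\rho_H+\rho_{H'}).
$$
So at most one of them contains $0$. Let $B$ be its length, with $B=0$ if there is none. For every other large $H$, if $I_H$ meets $[0,T]$ then $W_H\subset(0,\infty)$, and thus $J_H\subset[0,T]$. Summing \eqref{compare} over these $H$, we obtain
$$
\bigl|\{s\in[0,T]:\ h^su\in V\}\bigr|\le B+\varepsilon N(T).
$$
As $B$ does not depend on $T$ and $N(T)\to\infty$, theorem \ref{avoid} follows. \qed

\subsection*{Proof of theorem \ref{equidistribution}}

The rest is the Krylov--Bogolyubov argument. For $f$ continuous with compact support and $\sigma\in\R$,
\begin{equation}\label{invariance}
|\mu_T(f\circ h^\sigma)-\mu_T(f)|\le\frac{2|\sigma|\,\|f\|_\infty}{N(T)}\longrightarrow0 .
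\end{equation}

Every $v\in\cE$ has a neighbourhood $U$ with $\limsup_T\mu_T(U)<\infty$. If $v$ is $h$-periodic, this follows from theorem \ref{avoid}. If not, lemma \ref{slide} gives $\sigma\in\R$ with $\varphi(h^\sigma v)=1$. Take $U=\{\varphi\circ h^\sigma>1/2\}$. Then $\mu_T(U)\le2\mu_T(\varphi\circ h^\sigma)$, which tends to $2$ by \eqref{invariance}.

The measures $\mu_T$ are carried by the closed set $\cE$, so $\limsup_T\mu_T(K)<\infty$ for every compact $K\subset T^1S$. Hence any sequence $T_n\to\infty$ has a subsequence along which $\mu_{T_n}$ converges, on continuous functions with compact support, to a Radon measure $\mu$. This measure is supported in $\cE$, satisfies $\mu(\varphi)=1$, and is $h$-invariant by \eqref{invariance}.

The open sets of theorem \ref{avoid} satisfy $\mu(V)\le\liminf_n\mu_{T_n}(V)\le\varepsilon$. Letting $\varepsilon\to0$ and then $L\to\infty$, we see that $\mu$ gives measure zero to the $h$-periodic vectors. By theorem \ref{classification}, $\mu=m/m(\varphi)$.

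This limit does not depend on the sequence. So $\mu_T(f)\to m(f)/m(\varphi)$ for every continuous $f$ with compact support, and $\mu_T(f_1)/\mu_T(f_2)\to m(f_1)/m(f_2)$. \qed

\section{Surfaces with variable negative curvature}\label{variable}

It is noted in \cite{S} that theorem \ref{density} remains true in pinched negative curvature, and our proof adapts to that setting. Parametrize horocycles by arc length, and replace $s+ie^t$ by the base point of $g^{-t}h^s\tilde u$, which we say has \emph{depth} $t$. The convex core decomposes as before \cite{Bowditch}, and lemmas \ref{slide}, \ref{necessary} and \ref{hedlund} keep their proofs.

In proposition \ref{accumulate}, take $z_n\in\widetilde C_0$ at depth $n$, so far along its horocycle that the closed ball of radius $D$ around $z_n$ lies strictly beyond the geodesic of $h^n\tilde u$. Then $c_n$ has an endpoint $b_n=(h^{s_n}\tilde u)^+$ with $s_n\ge n$. Let $\Delta>0$ be such that all triangles, ideal or not, are $\Delta$-thin, and consider the triangle $(u^-,z_n',b_n)$. Its side $[z_n',u^-)$ stays at depth at least $n-D$. So the point of $(u^-,b_n)$ at depth $n-D-2\Delta$ is within $\Delta$ of $[z_n',b_n)\subset c_n$. Asymptotic geodesics approach each other at a uniform exponential rate, so $h^{s_n}u$ again approaches the vectors tangent to $c$.

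By contrast, section \ref{sec-equi} uses the exact shape of horoballs in constant curvature. We make no claim about the extension of theorem \ref{equidistribution} to variable curvature, which is indicated in \cite{S} under an additional assumption on the cusps.

\end{document}
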